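\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\bbH{{\mathbb H}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\def\p{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fd{{\mathfrak d}}
\def\fo{{\mathfrak o}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Sums of units in division algebras and matrix rings}
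\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jarden and Narkiewicz says that no fixed number of units suffices to write every element of the ring of integers $\cO$ of a number field as a sum of units. We treat the same problem for maximal orders in division algebras over number fields. In degree at least $3$ we prove that every element is a sum of two units, apart from one family of algebras of degree $4$. For that family, and for quaternion algebras that are not totally definite, four units suffice and four may be needed. By the same method we answer a question of V\'amos and Wiegand: for $n\geq 2$, every matrix in $M_n(\cO)$ is a sum of two matrices in $GL_n(\cO)$, unless $n=2$ and the field is imaginary quadratic of class number greater than $1$.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Jarden and Narkiewicz \cite[Theorem 1]{JN} states that if $R$ is a finitely generated integral domain of characteristic zero, then there is no $k$ such that every element of $R$ is a sum of at most $k$ units. Their proof rests on finiteness theorems for unit equations, and it confirmed a conjecture of Ashrafi and V\'amos \cite{AV} on rings of integers. Matrix rings behave differently: Henriksen \cite{Hen} showed that every square matrix of size at least $2$, over any ring, is a sum of three invertible matrices. See \cite{BFT} for a survey of both topics.

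In this paper we consider maximal orders in division algebras. Like rings of integers, they have no zero divisors, so elementary matrices are not available. We show that they nevertheless behave almost always like matrix rings.

Following \cite{GPS,Vam}, a ring $R$ is \emph{$k$-good} if each of its elements is a sum of exactly $k$ units. A $k$-good ring is also $(k+1)$-good, and the \emph{unit sum number} $u(R)$ is the least such $k$, when there is one.

Let $K$ be a number field with ring of integers $\cO$, and let $A$ be a central simple $K$-algebra of degree $n$, with reduced norm $\Nrd$. A real place $v$ is \emph{ramified} in $A$ if $A_v\cong M_{n/2}(\bbH)$. We say that $A$ is \emph{totally ramified at infinity} if every archimedean place of $K$ is real and ramified in $A$. For $n=2$ this means that $A$ is a totally definite quaternion algebra.

\begin{theorem}\label{main}
Let $\Lambda$ be a maximal order in a central division algebra $D$ of degree $n$ over $K$.
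\begin{enumerate}
\item[(a)] Suppose that $n\geq 3$ and, if $n=4$, that $D$ is not totally ramified at infinity. Then $u(\Lambda)=2$.
\item[(b)] Suppose that $n=4$ and $D$ is totally ramified at infinity, or that $n=2$ and $D$ is not totally ramified at infinity. Then $u(\Lambda)\leq 4$. In each of the two cases, there are infinitely many $D$ with $u(\Lambda)=4$.
\item[(c)] Suppose that $n=1$, or that $n=2$ and $D$ is totally ramified at infinity. Then $\Lambda$ is not $k$-good for any $k$.
\end{enumerate}
\end{theorem}

Part (c) is a quick consequence of \cite{JN}, and it is included to complete the list. We know of no earlier bound in the cases (a) and (b). An element of $\Lambda$ is a unit exactly when its reduced norm is a unit, so the unit equation $x+y=a$ amounts to two norm equations in $x$. The main step towards (a) is a Hasse principle for such pairs of equations, which holds for all orders.

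\begin{theorem}\label{hasse}
Let $A$ have degree $n\geq 3$, and if $n=4$, assume that $A$ is not totally ramified at infinity. Let $\Lambda$ be an $\cO$-order in $A$, let $a\in\Lambda\cap A^\times$, and let $e_0,e_1\in\cO$ be nonzero and positive at the real places ramified in $A$. If the system
\[
\Nrd(x)=e_0,\qquad \Nrd(x-a)=e_1
\]
has a solution in $\Lambda_\p$ for every prime $\p$ of $\cO$, then it has a solution in $\Lambda$.
\end{theorem}

With Theorem \ref{hasse} in hand, Theorem \ref{main}(a) reduces to the following local statement.

\begin{theorem}\label{local}
Let $\Lambda$ be a maximal order in a central simple algebra over a finite extension of $\Q_p$. Assume that the algebra is noncommutative and is not a quaternion division algebra. Then every element of $\Lambda$ is a difference of two elements of $\Lambda$ of reduced norm $1$.
\end{theorem}

To prove Theorem \ref{hasse}, we observe that the two equations only prescribe the values at $0$ and $1$ of the characteristic polynomial of $a^{-1}x$. We prescribe the whole polynomial instead. This confines $a^{-1}x$ to one conjugacy class, where strong approximation applies up to an obstruction in a class group. The remaining $n-2$ coefficients are used to remove the obstruction. The exception in degree $4$ arises because monic nonnegative real quartics with given values at $0$ and $1$ form a bounded set. It cannot be dropped from Theorem \ref{hasse}; see Example \ref{sharp}.

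The method also determines the unit sum numbers of matrix rings over $\cO$. Let $h$ be the class number of $K$. V\'amos and Wiegand proved that $u(M_n(\cO))=2$ for $n\geq 2h$, and that $u(M_2(\cO))=3$ if $K$ is imaginary quadratic and $h>1$ \cite[Theorem 4.7 and Example 4.11]{VW}. They asked for the value of $u(M_n(\cO))$ when $2\leq n<2h$ \cite[Question 4.12]{VW}, and the question is repeated at the end of \cite{BFT}. We show that their example is the only exception.

\begin{theorem}\label{matrix}
Let $n\geq 2$. Then $u(M_n(\cO))=3$ if $n=2$ and $K$ is imaginary quadratic with $h>1$, and $u(M_n(\cO))=2$ in all other cases.
\end{theorem}

When $n=2$ there is no free coefficient, and we vary the determinant of one summand instead. Here the finiteness theorem for unit equations, applied in the Hilbert class field of $K$, is what produces a representation.

For orders that are not maximal, Theorem \ref{main} has the following consequence.

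\begin{corollary}\label{orders}
Let $D$ be as in Theorem \ref{main}(a) or (b), and let $\Lambda$ be any $\Z$-order in $D$. Then there is $k$ such that every sum of units of $\Lambda$ is a sum of at most $k$ units of $\Lambda$.
\end{corollary}

Section \ref{approx} collects known results and the form of strong approximation that we use. Theorem \ref{matrix} and Corollary \ref{orders} are deduced in Section \ref{applications}. Sections \ref{hasseproof} and \ref{localproof} prove Theorems \ref{hasse} and \ref{local}, and Section \ref{mainproof} completes the proof of Theorem \ref{main}. Section \ref{future} lists some remaining questions. The appendix contains a counting lemma over finite fields.

\section{Strong Approximation}\label{approx}

Let $A$ have degree $n\geq 2$. We write $\chi_w(t)=\Nrd(t-w)$ for the reduced characteristic polynomial, and $\Trd$ for the reduced trace. A superscript $1$ denotes elements of reduced norm $1$, and a hat denotes finite adeles. Let $K_A^\times$ be the group of elements of $K^\times$ that are positive at the real places ramified in $A$. We use the following standard facts.

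\begin{enumerate}
\item[(F1)] $\Nrd(A^\times)=K_A^\times$ \cite[(33.15)]{Rei}.
\item[(F2)] A finite extension of $K$ splits $A$ if all its completions do \cite[\S 32]{Rei}.
\item[(F3)] If $v_0$ is an archimedean place and $A_{v_0}^1$ is not compact, then $A^1$ is dense in the restricted product of the groups $A_v^1$ with $v\neq v_0$ \cite[Theorem 7.12]{PR}. Such a place exists unless $A$ is a totally definite quaternion algebra.
\item[(F4)] The maximal orders of $A_\p$ are conjugate. Each has the form $M_m(\Delta)$, where $\Delta$ is the valuation ring of a division algebra, and $\Nrd(\Delta^\times)=\cO_\p^\times$. Each element of $M_m(\Delta)$ has a Smith form $g\delta g'$, with $\delta$ diagonal and $g,g'\in GL_m(\Delta)$ \cite[\S\S 14, 17]{Rei}. By moving units into $\delta$, we may take $\Nrd g=\Nrd g'=1$.
\item[(F5)] Every extension of $K_\p$ of degree $n$ embeds in $A_\p$ \cite[\S 31]{Rei}.
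\end{enumerate}

For a compact open subgroup $U=\prod_\p U_\p$ of $\widehat A^\times$, the group
\[
C_U=\widehat K^\times/K_A^\times\Nrd(U)
\]
is finite, being a quotient of a ray class group. We say that a set $P$ of primes \emph{spans} $C_U$ if $\prod_{\p\in P}K_\p^\times\to C_U$ is surjective. By weak approximation, there is a nonempty finite spanning set that avoids any given finite set of primes.

For an $\cO$-order $\Lambda$ and $a\in A^\times$, define $U(a)$ by
\[
U(a)_\p=\Lambda_\p^\times\cap a^{-1}\Lambda_\p^\times a.
\]
Conjugation by $U(a)_\p$ preserves the lattice $a^{-1}\Lambda_\p$. If $\Lambda$ is maximal and $a=g\delta g'$ as in (F4), then $U(a)_\p$ contains $g'^{-1}\diag(\xi,1,\dots,1)g'$ for all $\xi\in\Delta^\times$. Hence
\begin{equation}\label{fullnorm}
\Nrd U(a)=\widehat\cO^\times\quad\text{if $\Lambda$ is maximal.}
\end{equation}

The next proposition is a version of the argument used in the theory of selective orders, which goes back to Chevalley \cite{Che}; see \cite{AC,CF}. We include the proof because we need it for lattices that are not orders.

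\begin{proposition}\label{glue}
Assume that $A$ is not a totally definite quaternion algebra. Let $f\in K[t]$ be monic and separable of degree $n$, and put $L=K[t]/(f)$. For each place $v$, let $w_v\in A_v$ satisfy $\chi_{w_v}=f$, and assume that $w_\p\in\Lambda_\p$ for a fixed order $\Lambda$ and almost all $\p$. Assume also that
\begin{equation}\label{onto}
N_{L/K}\colon\widehat L^\times\to C_U\quad\text{is surjective.}
\end{equation}
Then there is $w\in A$ that is $U_\p$-conjugate to $w_\p$ for every $\p$. Condition \eqref{onto} holds if $f$ has a root in $K_\p$ for every $\p$ in a set that spans $C_U$.
\end{proposition}

\begin{proof}
The algebra $L\otimes K_v\cong K_v[w_v]$ is a maximal \'etale subalgebra of $A_v$, so each of its field factors splits $A_v$. By (F2), each field factor $L_i$ of $L$ splits $A$. Write $A=M_m(D)$ with $D$ a division algebra. Then $L_i$ is a maximal subfield of some $M_{m_i}(D)$, and $\sum m_i=m$. Thus $L$ embeds in $A$, and the image $w_0$ of $t$ satisfies $\chi_{w_0}=f$.

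Two elements of $A_\p$ with the same separable characteristic polynomial are conjugate, so $w_\p=g_\p w_0g_\p^{-1}$ with $g_\p\in A_\p^\times$. For almost all $\p$, both elements lie in $\Lambda_\p\cong M_n(\cO_\p)$ and $f$ is separable modulo $\p$. Each of them then makes $\cO_\p^n$ a free module of rank one over $\cO_\p[t]/(f)$, so we can take $g_\p\in\Lambda_\p^\times$. Hence $g=(g_\p)\in\widehat A^\times$.

We are free to multiply $g$ on the right by $\widehat L^\times$, on which $\Nrd$ equals $N_{L/K}$. By \eqref{onto} and (F1), we may therefore assume that $\Nrd g=\Nrd(h)\Nrd(\gamma)$ with $h\in U$ and $\gamma\in A^\times$. By (F3), the element $h^{-1}g\gamma^{-1}$ of $\widehat A^1$ lies in $(U\cap\widehat A^1)A^1$. So $g=h'\gamma'$ with $h'\in U$ and $\gamma'\in A^\times$, and $w=\gamma'w_0\gamma'^{-1}$ is as required.

Finally, if $f$ has a root in $K_\p$, then $K_\p$ is a factor of $L\otimes K_\p$, so every element of $K_\p^\times$ is a norm.
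\end{proof}

To produce such roots we use two remarks. First, let $g,h$ be coprime polynomials over a field of characteristic zero, with $h\neq 0$ and $\deg h<\deg g$. Then $g+ch$ is separable unless $c$ is one of the finitely many critical values of $-g/h$. Second, among monic polynomials of degree $n$ over $K_\p$, those that are separable and have a root in $K_\p$ form an open set, by Hensel's lemma.

\section{Proof of Theorem \ref{matrix} and Corollary \ref{orders}}\label{applications}

In this section we assume Theorems \ref{main}, \ref{hasse} and \ref{local}. Their proofs do not use it.

\begin{proof}[Proof of Theorem \ref{matrix}]
If $n=2$ and $\cO^\times$ is finite, then $K$ is $\Q$ or imaginary quadratic, and the results of \cite{VW} quoted above give the answer. So assume that $n\geq 3$ or that $\cO^\times$ is infinite. We show that every nonzero $a\in M_n(\cO)$ is a sum of two units.

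\emph{Nonsingular matrices.} For $n\geq 3$, apply Theorems \ref{hasse} and \ref{local} with $e_0=e_1=1$. Let $n=2$ and $d=\det a$. There are infinitely many units $\varepsilon\equiv 1\pmod d$. For each of them put $\tau=1+d-\varepsilon\in d\cO$, and let $\alpha,\alpha'$ be the roots of $X^2-\tau X+d$. Then
\[
\alpha\alpha'=d,\qquad (1-\alpha)(1-\alpha')=\varepsilon.
\]
Let $H$ be the Hilbert class field of $K$. If $\alpha\in H$, then $\alpha$ and $1-\alpha$ are units of $\cO_H[1/d]$. By the theorem of Siegel and Mahler on unit equations (see \cite{EG}), there are only finitely many such $\alpha$, and $\alpha$ determines $\varepsilon$. We can thus fix $\varepsilon$ with $\alpha\notin H$.

Now $f=t^2-(\tau/d)t+1/d$ defines the quadratic field $L=K(\alpha)$, and $L\cap H=K$. By class field theory the norm map $\Cl(L)\to\Cl(K)$ is surjective. By \eqref{fullnorm}, this is condition \eqref{onto} for $U=U(a)$.

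At a prime $\p$, write $a=g\delta g'$ as in (F4), with $\delta=\diag(\delta_1,\delta_2)$, and put
\[
x_\p=g\begin{pmatrix}\tau/\delta_2&1\\-1&0\end{pmatrix}g'\in M_2(\cO_\p).
\]
Then $\det(x_\p-ta)=1-\tau t+dt^2$, so $a^{-1}x_\p$ has characteristic polynomial $f$. At the archimedean places take a companion matrix. Proposition \ref{glue} gives $w\in a^{-1}M_2(\cO)$ with $\chi_w=f$. The matrix $x=aw$ has $\det x=1$ and $\det(x-a)=\varepsilon$.

\emph{Singular matrices.} Let $a$ have rank $r$ with $1\leq r<n$. Write $\cO^n=V\oplus N$ with $N=\ker a$, and let $W\subseteq\cO^n$ be the saturation of the image of $a$. Let $a_1\colon V\to W$ be the restriction of $a$, and let $\fd\neq 0$ be its determinant ideal.

It suffices to find a split injection $(z,z')\colon W\to V\oplus N$ such that $\det(1-za_1)$ is a unit. Indeed, its cokernel and $\cO^n/W$ have the same rank and Steinitz class, so it extends to some $g\in GL_n(\cO)$. Then $\det(1-ga)=\det(1-za_1)$, and $a=g^{-1}-g^{-1}(1-ga)$ is a sum of two units.

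Suppose that $z\colon W\to V$ is injective and has rank at least $r-1$ modulo every prime. Its reduction has a kernel at only finitely many primes. By the Chinese remainder theorem there is $z'\colon W\to N$ that is nonzero on each of these kernels. Then $(z,z')$ is injective modulo every prime, and hence split.

Let $r=1$. If $n\geq 3$, then $N$ has rank at least $2$, so $W$ is isomorphic to a direct summand of $N$, and we take $z=0$. If $n=2$, we take $z=(1-\varepsilon)a_1^{-1}$, where $\varepsilon\neq 1$ is a unit with $\varepsilon\equiv 1\pmod\fd$.

Let $r\geq 2$. For nonzero $\kappa\in\fd$ put
\[
f_\kappa=t^r+\kappa(t^{r-1}-1).
\]
Choose a nonempty finite set $P$ of primes generating $\Cl(K)$. For $\p\in P$ choose a small $\rho\in K_\p^\times$ such that $\kappa_\p=\rho^r/(1-\rho^{r-1})$ lies in $\fd\cO_\p$ and $f_{\kappa_\p}$ is separable. Note that $\rho$ is a root of $f_{\kappa_\p}$. Take $\kappa\in\fd$ close to each $\kappa_\p$. Then $f_\kappa$ is separable and has a root in $K_\p$ for all $\p\in P$.

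At any prime $\p$, choose bases of $V_\p$ and $W_\p$ in which $a_1=\diag(\delta_1,\dots,\delta_r)$. Let $z_\p$ have entries $1$ on the subdiagonal, $-\kappa/\delta_1$ in position $(1,1)$, $\kappa/(\delta_1\cdots\delta_r)$ in position $(1,r)$, and $0$ elsewhere. This matrix is integral and has rank at least $r-1$ modulo $\p$. Moreover, $z_\p a_1$ has characteristic polynomial $f_\kappa$.

We apply Proposition \ref{glue} in $\End(V\otimes K)$, with
\[
U_\p=\Aut(V_\p)\cap a_1^{-1}\Aut(W_\p)a_1.
\]
This group contains the invertible diagonal matrices, so $C_U=\Cl(K)$. Conjugating $z_\p a_1$ by an element of $U_\p$ multiplies $z_\p$ on both sides by automorphisms. So we obtain $z\in\Hom(W,V)$, of rank at least $r-1$ modulo every prime, such that $za_1$ has characteristic polynomial $f_\kappa$. Since $f_\kappa(0)\neq 0$ and $f_\kappa(1)=1$, the map $z$ is injective and $\det(1-za_1)=1$.
\end{proof}

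\begin{proof}[Proof of Corollary \ref{orders}]
Let $\Lambda'\supseteq\Lambda$ be a maximal order. Then $\Lambda'^\times$ is a finite union of cosets $\gamma_i\Lambda^\times$. By Borel's density theorem \cite[Theorem 4.10]{PR}, $\Lambda^1$ is Zariski dense in the $\Q$-group defined by $D^1$. The complex points of this group form a product of copies of $SL_n(\C)$, which spans $D\otimes_\Q\C$ because $n\geq 2$. Hence the additive span $B$ of $\Lambda^\times$ contains $M\Lambda'$ for some integer $M\geq 1$.

Each $M\gamma_i$ is a sum of at most $k_0$ units of $\Lambda$, for some $k_0$. By Theorem \ref{main}, each element of $M\Lambda'$ is then a sum of at most $4k_0$ units of $\Lambda$. Since $M\Lambda'$ has finite index in $B$, the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{hasse}}\label{hasseproof}

Put $d=\Nrd(a)$ and $c_i=(-1)^ne_i/d$. The $c_i$ are nonzero, and they are positive at the ramified real places. Let $\cF$ be the affine space of monic polynomials $f$ of degree $n$ with $f(0)=c_0$ and $f(1)=c_1$. It has dimension $n-2$, and its elements are
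\[
f=f_*+t(t-1)G,\qquad \deg G\leq n-3,
\]
where $f_*=t^{n-1}(t-1)+c_0(1-t)+c_1t$. Under the substitution $x=aw$, our task is to find $w\in a^{-1}\Lambda$ with $\chi_w\in\cF$. By the first remark after Proposition \ref{glue}, $f_*+ct(t-1)$ is separable for all but finitely many constants $c$. In particular, the discriminant does not vanish identically on $\cF$.

\begin{lemma}\label{open}
For every prime $\p$ there is a nonempty open set $\Omega_\p\subseteq\cF(K_\p)$ of separable polynomials, each of which equals $\chi_w$ for some $w\in a^{-1}\Lambda_\p$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $w\in A_\p$ with $\chi_w\in\cF(K_\p)$. By hypothesis, $X$ meets the open set $a^{-1}\Lambda_\p$ in some point $w$.

We first arrange that $w$ is not central. Suppose that $w=\lambda\in K_\p$, so that $\lambda\neq 0,1$. For $\theta\in K_\p$ and $y\in A_\p$, the point $\lambda+\theta y$ lies in $X$ if and only if $\Nrd(1+\theta y/\mu)=1$ for both $\mu=\lambda$ and $\mu=\lambda-1$. For $y$ in a bounded set and small $\theta\neq 0$, we have
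\[
\frac{\mu}{\theta}\log\Nrd\Bigl(1+\frac{\theta y}{\mu}\Bigr)=\Trd(y)-\frac{\theta}{2\mu}\Trd(y^2)+O(\theta^2).
\]
Subtracting the two equations and dividing by $\theta$, we see that they are equivalent to a system
\[
\Trd(y)+O(\theta)=0,\qquad \Trd(y^2)+O(\theta)=0,
\]
analytic in $(\theta,y)$. The quadratic form $\Trd(y^2)$ on the elements of trace zero has $n^2-1\geq 5$ variables, so it has a zero $y_0\neq 0$. This element is not central, so the differentials $\Trd(\,\cdot\,)$ and $2\Trd(y_0\,\cdot\,)$ are independent. The implicit function theorem now gives noncentral points of $X$ arbitrarily close to $\lambda$.

So let $w$ be noncentral. Then $w^{-1}$ and $(w-1)^{-1}$ are linearly independent over $K_\p$, and hence so are the differentials of $\Nrd(w)$ and $\Nrd(w-1)$. Thus $X$ is a manifold of dimension $n^2-2$ near $w$. Over an algebraic closure, the matrices with a given characteristic polynomial form finitely many conjugacy classes, each of dimension at most $n^2-n$. The points of $X$ with inseparable characteristic polynomial therefore lie in a variety of dimension at most $(n-3)+(n^2-n)=n^2-3$. After moving $w$ slightly in $X$, we may assume that $\chi_w$ is separable.

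The restriction of $y\mapsto\chi_y$ to $K_\p[w]$ then has invertible differential at $w$. So every monic polynomial of degree $n$ close to $\chi_w$ is the characteristic polynomial of an element close to $w$.
\end{proof}

Let $\Sigma$ be a finite set of primes such that, for $\p\notin\Sigma$, we have $\Lambda_\p\cong M_n(\cO_\p)$, $d\in\cO_\p^\times$ and $\#\cO/\p>2$. For such $\p$ we have $a^{-1}\Lambda_\p=\Lambda_\p$. Using companion matrices, we see that every $f\in\cF$ with coefficients in $\cO_\p$ is the characteristic polynomial of an element of this lattice.

Choose a nonempty finite set $P$, disjoint from $\Sigma$, that spans $C_{U(a)}$. For $\p\in P$ there are infinitely many $\rho\in\cO_\p$ with $\rho(\rho-1)\in\cO_\p^\times$. For all but finitely many of them,
\[
f_*-\frac{f_*(\rho)}{\rho(\rho-1)}\,t(t-1)
\]
is separable. It is also integral and has the root $\rho$. For $\p\in P$ we may therefore choose $\Omega_\p$ to consist of integral separable polynomials with a root in $K_\p$.

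We now look for $f\in\cF(K)$ such that
\begin{enumerate}
\item[(i)] $f\in\Omega_\p$ for $\p\in\Sigma\cup P$, and $f$ is integral at all other primes;
\item[(ii)] at every ramified real place, $f$ is positive on $\R$.
\end{enumerate}
By the Chinese remainder theorem, there are $f_0\in\cF(K)$ and a nonzero ideal $\fa\subseteq\cO$ such that (i) holds for $f_0+t(t-1)G$ whenever $G\in\fa[t]$ has degree at most $n-3$. If $n$ is odd, then (ii) is vacuous.

If $n\geq 6$ is even, take
\[
f=f_0+M\,t^2(t-1)^2(t^2+1)^{(n-6)/2},
\]
where $M\in\fa$ is a large positive integer. At a ramified real place, the set where $f_0\leq 0$ is compact and contains neither $0$ nor $1$. So (ii) holds once $M$ is large.

If $n=4$, then some archimedean place is not ramified, so $\fa$ is dense in the product of the $K_v$ over the ramified real places $v$. At each such place the positive polynomials form an open subset of $\cF(\R)$. It is nonempty, because it contains $t^2(t-1)^2+c_0(1-t)^2+c_1t^2$. So (ii) can be achieved in this case too.

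The resulting $f$ is separable. At a ramified real place it is a product of irreducible real quadratics, so it is the reduced characteristic polynomial of a diagonal matrix in $M_{n/2}(\bbH)$. At the other archimedean places we use a companion matrix. At every prime $\p$, it is the characteristic polynomial of an element of $a^{-1}\Lambda_\p$. Proposition \ref{glue}, with $U=U(a)$, gives $w\in a^{-1}\Lambda$ with $\chi_w=f$. \qed

\section{Proof of Theorem \ref{local}}\label{localproof}

Let $k$ be the local field, with valuation ring $\fo$, uniformizer $\pi$, normalized valuation $\ord$ and residue field $\F_q$. Write $\Lambda=M_m(\Delta)$ as in (F4), and let $a\in\Lambda$.

\subsection*{The case $m\geq 2$}
We use Henriksen's decomposition of a diagonal matrix \cite[Lemma 1]{Hen}. By (F4) we may assume that $a=\diag(\delta_1,\dots,\delta_m)$. Let $C\in\Lambda^1$ be a monomial matrix whose permutation is an $m$-cycle. If $E$ is diagonal and has a zero on its diagonal, then $C^{-1}E$ is nilpotent, so $\Nrd(C+E)=1$. For $1\leq l<m$, put
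\begin{equation}\label{cyclic}
x=C+\diag(\delta_1,\dots,\delta_l,0,\dots,0).
\end{equation}
Then both $x$ and $x-a$ have reduced norm $1$.

\subsection*{The case $m=1$}
Now the algebra is a division algebra of degree $n\geq 3$, and all its elements of reduced norm $1$ lie in $\Lambda$. We may assume that $a\neq 0$. Put $d=\Nrd(a)$ and $j=\ord d\geq 0$. It suffices to find $y$ with $\Nrd(y)=d$ and $\Nrd(1-y)=1$, since then $x=ay^{-1}$ and $x-a=x(1-y)$ have reduced norm $1$. By (F5), it is enough to find an extension $E/k$ of degree $n$ and $y\in E$ with
\begin{equation}\label{twonorms}
N_{E/k}(y)=d,\qquad N_{E/k}(1-y)=1.
\end{equation}

Suppose that $j=0$, and take $E$ unramified. By Lemma \ref{finite}(i), the reduction of \eqref{twonorms} has a solution $\bar y\in\F_{q^n}\setminus\F_q$. Since $\bar y^{-1}$ and $(1-\bar y)^{-1}$ are linearly independent over $\F_q$, the two equations have independent differentials at $\bar y$. Hensel's lemma lifts $\bar y$ to a solution.

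Suppose that $j>0$ and $n\mid j$. Again take $E$ unramified, and put $\theta=\pi^{j/n}$ and $y=\theta z$. Then \eqref{twonorms} becomes
\[
N_{E/k}(z)=d/\pi^j,\qquad \theta^{-1}\bigl(1-N_{E/k}(1-\theta z)\bigr)=0.
\]
In a basis of the valuation ring of $E$, both equations have coefficients in $\fo$, and the second reduces to $\Tr(\bar z)=0$. By Lemma \ref{finite}(ii), the reduced system has a solution $\bar z\notin\F_q$. Since $\bar z^{-1}$ and $1$ are linearly independent over $\F_q$, Hensel's lemma applies again.

Finally, suppose that $n\nmid j$. Put $g=\gcd(n,j)$, $e=n/g\geq 2$ and $i=j/g\geq 1$. By Lemma \ref{finite}(iii), there is a monic $R\in\fo[T]$ of degree $g$, irreducible modulo $\pi$, with $R(0)=(-1)^nd/\pi^j$. Define
\[
f_0(t)=\pi^jR(t^e/\pi^i),\qquad f(t)=f_0(t)+\bigl(1-f_0(1)\bigr)t^{n-1}.
\]
Then $f$ is monic of degree $n$, with $f(0)=(-1)^nd$ and $f(1)=1$. Since $\ord(1-f_0(1))\geq i>i/e$, the Newton polygon of $f$ is a single segment, and a root $y$ of $f$ has $\ord y=i/e$. Moreover,
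\[
R(y^e/\pi^i)=-\bigl(1-f_0(1)\bigr)y^{n-1}/\pi^j
\]
has valuation at least $i-i/e>0$. Therefore $E=k(y)$ has ramification index divisible by $e$ and residue degree divisible by $g$. It follows that $[E:k]=n$, that $f$ is the minimal polynomial of $y$, and that \eqref{twonorms} holds. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

For (a), let $a\in\Lambda$ be nonzero. Theorems \ref{hasse} and \ref{local} give $x\in\Lambda$ such that $x$ and $x-a$ have reduced norm $1$, so $a=x+(a-x)$ is a sum of two units. Also $0=1+(-1)$, and $0$ is not a unit. Hence $u(\Lambda)=2$.

\subsection*{The bound in (b)}
Let $n\in\{2,4\}$. For an archimedean place $v$ put $\Lambda_v=D_v$. For $b\in\Lambda_v\cap D_v^\times$ with $d=\Nrd(b)$, consider
\[
f_d(t)=\bigl(t(t-1)\bigr)^{n/2}+1/d.
\]
Call $b$ \emph{admissible} at $v$ if $f_d$ is separable and equals $\chi_w$ for some $w\in b^{-1}\Lambda_v$. Since $f_d(0)=f_d(1)=1/d$, the elements $bw$ and $bw-b$ then have reduced norm $1$.

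If $D$ splits at $v$ and $f_d$ is separable, then $b$ is admissible. For archimedean $v$ this is clear. At a prime, we may assume by (F4) that $b$ is diagonal. Then the matrix $x$ in \eqref{cyclic}, formed from $b$ with $l=n/2$, satisfies
\[
\det(x-tb)=1+d(1-t)^{n/2}(-t)^{n/2}=d\,f_d(t),
\]
so $w=b^{-1}x$ works. If $n=4$ and $v$ is real and ramified, then $d>0$, so $f_d$ is separable and has no real roots. In that case every invertible $b$ is admissible.

Fix $a\in\Lambda$. Choose a nonempty finite set $P$ of primes, split in $D$, that spans $\widehat K^\times/K_D^\times\widehat\cO^\times$. Let $S$ consist of $P$, the primes ramified in $D$, and, if $n=2$, the ramified real places. For each $v\in S$ we define an open set $\Omega_v\subseteq\Lambda_v$ of admissible elements such that
\begin{equation}\label{localfour}
a-x_v+y_v\in\Omega_v\quad\text{for some }x_v,y_v\in\Lambda_v^1.
\end{equation}

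\emph{Primes $\p\in P$.} Let $\Omega_\p$ consist of those $b$ for which $f_d$ is separable and has a root in $K_\p$. This set is nonempty: take $d=-(\rho(\rho-1))^{-n/2}$ with $\rho\in K_\p$ of large absolute value. Theorem \ref{local} gives \eqref{localfour}.

\emph{Ramified primes, $n=4$.} Let $\Omega_\p$ consist of those $b\in\Lambda_\p$ with $\ord_\p d=1$. By the Smith form, these make up a single double coset of $\Lambda_\p^\times$. The reciprocal polynomial of $df_d$ is $t^4+d(t-1)^2$, which is Eisenstein. By (F4) and (F5), it is the characteristic polynomial of some $y\in\Lambda_\p$. Since $\Nrd y=d$, we have $b=gyg'$ with $g,g'\in\Lambda_\p^\times$. Then $w=g'^{-1}y^{-1}g'$ satisfies $\chi_w=f_d$ and $bw=gg'\in\Lambda_\p$. So $b$ is admissible, and Theorem \ref{local} gives \eqref{localfour}.

\emph{Ramified primes, $n=2$.} Let $\Omega_\p$ consist of those $b\in\Lambda_\p$ for which $f_d$ is irreducible over $K_\p$. Such $b$ is admissible: by (F5) there is $w$ with $\chi_w=f_d$, and $bw$ lies in $\Lambda_\p$ because it has reduced norm $1$. In particular, each element of $\Omega_\p$ is a difference of two elements of $\Lambda_\p^1$. So \eqref{localfour} follows once we show that $a\in\Omega_\p+\Omega_\p$.

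Let $q=\#\cO/\p$, so that the residue field of $\Lambda_\p$ is $\F_{q^2}$. Let $Z$ be the set of $\beta\in\F_{q^2}^\times$ such that $t^2-t+N(\beta)^{-1}$ is irreducible over $\F_q$. At least $(q-1)/2$ values of $N(\beta)$ have this property, so $\#Z\geq(q^2-1)/2$. The set $\Omega_\p$ contains every lift of an element of $Z$. It also contains every $b$ with $\ord_\p d=1$, because $t^2-dt+d$ is then Eisenstein. Since $Z\cup\{0\}$ has more than $q^2/2$ elements and $Z=-Z$, the residue of $a$ can be written as $\beta+\beta'$ with $\beta\in Z$ and $\beta'\in Z\cup\{0\}$. Lift $\beta'$ to some $b'\in\Omega_\p$. Then $a-b'\in\Omega_\p$, as required.

\emph{Ramified real places, $n=2$.} Let $\Omega_v$ be defined by $0<d<4$. Then $f_d$ has no real roots, so $b$ is admissible. Some archimedean place is not ramified. By Dirichlet's unit theorem, we may therefore multiply $a$ at the outset by an element of $\cO^\times$ and assume that $\Nrd(a)<1$ at every ramified real place. Choose $b\in\bbH$ with $0<\Nrd(b)<1$. Then $a-b$ has length less than $2$, so it is a difference of two quaternions of length $1$. This gives \eqref{localfour}.

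\smallskip
Now apply (F3) with an archimedean place $v_0\notin S$. We obtain $x,y\in\Lambda^1$ such that $b=a-x+y$ lies in $\Omega_v$ for all $v\in S$. Since $P$ is nonempty, $b\neq 0$ and $f_d$ is separable. So $b$ is admissible at every place. By \eqref{fullnorm}, the set $P$ spans $C_{U(b)}$. Proposition \ref{glue} gives $w\in b^{-1}\Lambda$ with $\chi_w=f_d$. Thus $b$ is a sum of two units, and $a=b+x-y$ is a sum of four.

The following example shows that the bound is attained.

\begin{example}\label{sharp}
Let $K=\Q$ and $n\in\{2,4\}$, and let $D$ be as in (b). If $\Lambda$ is $3$-good, then $0$ is a sum of three units, so there is a unit $\varepsilon$ such that $1-\varepsilon$ is also a unit. The polynomial $\chi_\varepsilon\in\Z[t]$ is monic and takes values $\pm 1$ at $0$ and $1$.

For $n=2$ there are only four such polynomials. For $n=4$, the polynomial $\chi_\varepsilon$ is nonnegative on $\R$, so
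\[
\chi_\varepsilon=t^2(t-1)^2+t(t-1)\ell(t)+1,\qquad\deg\ell\leq 1.
\]
Evaluating at $-1$, $2$ and $1/2$ gives $\ell(-1)\geq-5/2$, $\ell(2)\geq-5/2$ and $\ell(-1)+\ell(2)\leq 17/2$. So again there is a finite list of possibilities, independent of $D$.

Let $p$ be one of the infinitely many primes such that all polynomials in the list split into linear factors over $\Q_p$, and let $p'$ be any other prime. For $n=2$, let $D$ be ramified exactly at $p$ and $p'$. For $n=4$, let $D$ have invariants $1/4$, $1/4$, $1/2$ at $p$, $p'$, $\infty$ and be split elsewhere. As $D_p$ is a division algebra, an element $\varepsilon$ as above would lie in $\Q_p$, and hence in $\Q$. This is impossible, so $u(\Lambda)=4$. For $n=4$, it also follows from Theorem \ref{local} that the conclusion of Theorem \ref{hasse} fails with $a=e_0=e_1=1$.
\end{example}

\subsection*{Proof of (c)}
For $n=1$ this is \cite[Theorem 1]{JN}. If $D$ is a totally definite quaternion algebra, then $\Lambda^\times$ is a finite union of cosets $\gamma_i\cO^\times$ \cite[Lemma 26.5.1]{Voi}. Let $R$ be obtained from $\cO$ by inverting $2$ and all the nonzero traces $\Trd(\gamma_i)$. Suppose that $\Lambda$ is $k$-good. For $\alpha\in\cO$, write $\alpha$ as a sum of $k$ units of $\Lambda$ and apply $\frac12\Trd$. This expresses $\alpha$ as a sum of at most $k$ units of $R$. Every element of $R$ is a unit times an element of $\cO$, so we have contradicted \cite[Theorem 1]{JN}. \qed

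\section{Future Work}\label{future}

In Theorem \ref{main}(b) we have not determined which of the values $2,3,4$ the unit sum number takes for a given algebra. For quaternion algebras, one expects the answer to depend on the image of $\cO^\times$ at the ramified primes.

It would also be natural to treat maximal orders in $M_m(D)$, where $m\geq 2$ and $D$ is noncommutative. Outside the exceptional family in degree $4$, Theorems \ref{hasse} and \ref{local} show that every element that is not a zero divisor is a sum of two units. We have dealt with zero divisors only in $M_n(\cO)$.

For a nonmaximal order, Theorem \ref{hasse} reduces the representation of a given element by two units to local questions. The next example shows that no uniform bound can hold for all orders.

\begin{example}
Let $\Lambda'$ be a maximal order in a central division algebra of degree $n$ over $\Q$, and put $\Lambda=\Z+p\Lambda'$. The image $c$ of a unit in $\Lambda/p\Lambda'=\F_p$ satisfies $c^n=\pm1$. Sums of at most $k$ units therefore have at most $(k+1)^{2n}$ images in $\F_p$. They cannot exhaust $\Lambda$ once $p>(k+1)^{2n}$.
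\end{example}

\section*{Appendix}
\renewcommand{\thesection}{\Alph{section}}
\stepcounter{section}
\setcounter{section}{1}

We prove the lemma used in Section \ref{localproof}. The estimates are standard applications of Gauss and Jacobi sums \cite[Chapter 5]{LN}. Write $N$ and $\Tr$ for the norm and trace from $\F_{q^n}$ to $\F_q$.

\begin{lemma}\label{finite}
Let $n\geq 3$ and $c,c'\in\F_q^\times$.
\begin{enumerate}
\item[(i)] There is $y\in\F_{q^n}\setminus\F_q$ with $N(y)=c$ and $N(1-y)=c'$.
\item[(ii)] There is $z\in\F_{q^n}\setminus\F_q$ with $N(z)=c$ and $\Tr(z)=0$.
\item[(iii)] For every $g\geq 1$ there is a monic irreducible polynomial of degree $g$ over $\F_q$ with constant term $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=3$. There are $q$ monic cubics $f$ with $f(0)=-c$ and $f(1)=c'$. Each $\rho\in\F_q\setminus\{0,1\}$ is a root of exactly one of them, so one of them is irreducible. This gives (i). Likewise, each $\rho\in\F_q^\times$ is a root of exactly one of the $q$ cubics $t^3+\beta t-c$. This gives (ii).

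Now let $n\geq 4$. It suffices to show that each system has more than $q$ solutions in $\F_{q^n}$. The number of solutions in (i) is
\[
\frac1{(q-1)^2}\sum_{\chi,\psi}\bar\chi(c)\bar\psi(c')\sum_{y\neq0,1}\chi(Ny)\,\psi(N(1-y)),
\]
where $\chi,\psi$ run over the characters of $\F_q^\times$. The inner sum equals $q^n-2$ for the trivial pair. It has absolute value $1$ for the $3(q-2)$ pairs in which exactly one of $\chi,\psi,\chi\psi$ is trivial, and $q^{n/2}$ for the other $(q-2)(q-3)$ pairs. Since $q^{n/2}\geq q^2$, the number of solutions is at least
\[
\frac{q^2\bigl(q^2-(q-2)(q-3)\bigr)-2-3(q-2)}{(q-1)^2}=5q+4.
\]

The number of solutions in (ii) is
\[
\frac1{q(q-1)}\sum_{\chi,\psi}\bar\chi(c)\sum_{z\neq0}\chi(Nz)\,\psi(\Tr z),
\]
where $\psi$ now runs over the additive characters of $\F_q$. The inner sum is $q^n-1$ for the trivial pair, $-1$ if only $\chi$ is trivial, and $0$ if only $\psi$ is trivial. It has absolute value $q^{n/2}$ otherwise. So the number of solutions is at least
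\[
\frac{q^2\bigl(q^2-(q-1)(q-2)\bigr)-q}{q(q-1)}=3q+1.
\]

For (iii), exactly $1+q+\dots+q^{g-1}$ elements of $\F_{q^g}$ have norm $(-1)^gc$. At most $\sum_{1\leq l\leq g/2}q^l$ of them lie in proper subfields containing $\F_q$. So one of them has degree $g$ over $\F_q$, and we take its minimal polynomial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Arenas-Carmona, \emph{Applications of spinor class fields: embeddings of orders and quaternionic lattices}, Ann. Inst. Fourier 53 (2003), 2021--2038.

\bibitem{AV} N. Ashrafi and P. V\'amos, \emph{On the unit sum number of some rings}, Q. J. Math. 56 (2005), 1--12.

\bibitem{BFT} F. Barroero, C. Frei and R. F. Tichy, \emph{Additive unit representations in rings over global fields: a survey}, Publ. Math. Debrecen 79 (2011), 291--307; arXiv:1102.0120.

\bibitem{Che} C. Chevalley, \emph{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

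\bibitem{CF} T. Chinburg and E. Friedman, \emph{An embedding theorem for quaternion algebras}, J. London Math. Soc. (2) 60 (1999), 33--44.

\bibitem{EG} J.-H. Evertse and K. Gy\H{o}ry, \emph{Unit Equations in Diophantine Number Theory}, Cambridge University Press, 2015.

\bibitem{GPS} B. Goldsmith, S. Pabst and A. Scott, \emph{Unit sum numbers of rings and modules}, Quart. J. Math. Oxford (2) 49 (1998), 331--344.

\bibitem{Hen} M. Henriksen, \emph{Two classes of rings generated by their units}, J. Algebra 31 (1974), 182--193.

\bibitem{JN} M. Jarden and W. Narkiewicz, \emph{On sums of units}, Monatsh. Math. 150 (2007), 327--332.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Rei} I. Reiner, \emph{Maximal Orders}, Oxford University Press, 2003.

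\bibitem{Vam} P. V\'amos, \emph{2-good rings}, Q. J. Math. 56 (2005), 417--430.

\bibitem{VW} P. V\'amos and S. Wiegand, \emph{Block diagonalization and 2-unit sums of matrices over Pr\"ufer domains}, Trans. Amer. Math. Soc. 363 (2011), 4997--5020.

\bibitem{Voi} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}

\end{document}
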